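\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eye}{\overline{C}_{2,0}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the Kashiwara--Vergne equations and a two-term recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf R\'esum\'e:} Nous donnons une preuve \'el\'ementaire du th\'eor\`eme de
d\'eformation de Torossian, et de la conjecture de Kashiwara--Vergne, en calculant le
jacobien d'une application de monodromie par une r\'ecurrence \`a deux termes.

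\medskip
\noindent{\bf Abstract:} We give an elementary proof of Torossian's deformation theorem,
and of the Kashiwara--Vergne conjecture, by computing the Jacobian of a monodromy map
from a two-term recurrence.

\section{Introduction}

\subsection{The Kashiwara--Vergne conjecture}

Let $\g$ be a finite-dimensional real Lie algebra. For $x,y$ near $0$ put
$Z(x,y)=\log(e^xe^y)$ and
\[
j(x)=\det\frac{1-e^{-\ad x}}{\ad x},\qquad
q(x)=\det\frac{\sinh(\ad x/2)}{\ad x/2}=e^{\frac12\tr\ad x}j(x).
\]
The density function is
\[
D(x,y)=\frac{j^{1/2}(x)\,j^{1/2}(y)}{j^{1/2}(Z(x,y))}
=\frac{q^{1/2}(x)\,q^{1/2}(y)}{q^{1/2}(Z(x,y))},
\]
the two quotients being equal because $\tr\ad$ vanishes on brackets. To a pair
$F(x,y),G(x,y)$ of $\g$-valued functions we attach a vector field and a function,
\[
V(F,G)=[x,F]\cdot\partial_x+[y,G]\cdot\partial_y,\qquad
T(F,G)=\tr(\ad x\,\partial_xF+\ad y\,\partial_yG).
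\]
Kashiwara and Vergne \cite{KV} asked for convergent Lie series $F,G$ such that
\begin{align}
x+y-Z(y,x)&=(1-e^{-\ad x})F+(e^{\ad y}-1)G,\label{KV1}\\
T(F,G)&=\frac12\tr\Bigl(\frac{\ad x}{e^{\ad x}-1}+\frac{\ad y}{e^{\ad y}-1}
-\frac{\ad Z}{e^{\ad Z}-1}-1\Bigr).\label{KV2}
\end{align}
These equations control the derivatives in $t$ of
\[
Z_t(x,y)=t^{-1}Z(tx,ty),\qquad D_t(x,y)=D(tx,ty),
\]
and they imply that the exponential map, corrected by $j^{1/2}$, respects the
convolution of invariant distributions.

The solvable case was settled in \cite{KV}, the case of $\mathfrak{sl}_2$ by Rouvi\`ere
\cite{Ro}, and the quadratic case by Vergne \cite{Ve}. For arbitrary $\g$, Torossian
\cite{To} obtained the required differential equations for a deformation of $(Z,D)$
parametrized by Kontsevich's configuration space $\eye$. His proof uses the graph
integrals of \cite{Ko}, the graph expansions of $Z$ and $D$ (see \cite{AST}), and the
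vanishing of the wheels \cite{Sh}. Alekseev and Meinrenken \cite{AM} deduced the
conjecture from his theorem.

A second proof, by Alekseev and Torossian \cite{AT}, starts from Drinfeld associators
\cite{Dr}. It was made explicit and convergent by Alekseev, Enriquez and Torossian
\cite{AET}, whose paper is the closest to this one. They attach to an associator an
automorphism of the free Lie algebra, and find its Jacobian from an identity in three
variables, proved with parenthesized braids and the pentagon equation, together with a
cohomology computation for cyclic words. One can also reach the equations from the
Goldman--Turaev Lie bialgebra, by combining \cite{AN} with \cite{AKKN}, or from the
double shuffle relations, by the recent work of Kawamura and Maesaka \cite{KM}.

\subsection{Deformation by monodromy and results}

We prove the main theorem of \cite{To}, in the following form. The space $\eye$, its
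iris and its corners are recalled in \S\ref{eye}.

\medskip
\noindent{\bf Theorem:} {\it There exist functions $Z_\xi(x,y)\in\g$ and
$D_\xi(x,y)\in\R$ of $\xi\in\eye$, and $\g$-valued $1$-forms $\Omega_F(\xi,x,y)$ and
$\Omega_G(\xi,x,y)$ on $\eye$, all smooth in $\xi$ and analytic in $(x,y)$ on a fixed
neighbourhood of $0$, such that
\begin{align*}
dZ_\xi&=[x,\Omega_F]\cdot\partial_xZ_\xi+[y,\Omega_G]\cdot\partial_yZ_\xi,\\
dD_\xi&=\tr(\ad x\,\partial_x\Omega_F+\ad y\,\partial_y\Omega_G)\,D_\xi
+[x,\Omega_F]\cdot\partial_xD_\xi+[y,\Omega_G]\cdot\partial_yD_\xi .
\end{align*}
The pair $(Z_\xi,D_\xi)$ equals $(x+y,1)$ on the iris and $(Z,D)$ at the corner
$(0,1)$. The Taylor series of $Z_\xi$, $\Omega_F$ and $\Omega_G$ are Lie series without
constant term which do not depend on $\g$.}

\medskip
Our deformation is not the one defined by Kontsevich's weights. It is a
reparametrization of $(Z_t,D_t)$, so that every $Z_\xi$ is associative and
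\eqref{KV1}--\eqref{KV2} come out of the same argument.

Here is the strategy. The monodromy of a differential equation with three singular
points gives a map $\phi(x,y)=(X,Y)$, with $X$ conjugate to $x$, $Y$ conjugate to $y$,
and $e^Xe^Y=e^{x+y}$. Rescaling $\phi$ gives the equation for $Z_t$. The equation for
$D_t$ requires the Jacobian of $\phi$, and this is where the difficulty lies. We
observe that it suffices to differentiate $X$ in $x$ \emph{with $x+y$ held fixed}. The
linearized differential equation is then hypergeometric, so its Taylor coefficients
satisfy a two-term recurrence. The derivative of $X$ is therefore a limit of ordered
products of matrices, and its determinant can be read off factor by factor.

The proof uses no graphs, braids, associator relations or cohomology, and convergence
needs no separate treatment. Its ingredients are linear differential equations,
Liouville's formula, the differential of the exponential map, and Euler's product for
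$\sinh$. The Magnus expansion serves only to recognize Lie series.

Several ideas are borrowed. Up to normalization, $\phi$ is the automorphism that
\cite{AET} attaches to the Knizhnik--Zamolodchikov associator. The value of its Jacobian
and the device of taking real parts are also found there. The passage from an
automorphism to differential equations by rescaling comes from \cite{AM,AT}. That
connection determinants of Fuchsian systems are products of Gamma factors is known from
Okubo \cite{Ok} and Saito--Terasoma \cite{ST}, and our comparison of a power series with
its coefficients resembles the comparison of two regularizations in \cite{IKZ}. None of
these results is assumed. What we add is the direct computation of \S\ref{product},
which takes the place of the theory of associators.

\section{Reminders}

Let $\mathcal G$ be the simply connected complex Lie group with Lie algebra $\g_\C$. We
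use matrix notation in $\mathcal G$, write $z^\alpha=\exp(\alpha\log z)$, and fix a norm
on $\g_\C$. Logarithms are principal unless stated otherwise.

\subsection{Local solutions of a Fuchsian equation}

The following lemma is classical. We include a proof.

\begin{lem}\label{local}
For $\alpha,\beta\in\g_\C$ with $\|\ad\alpha\|<1/2$ and $z\in\C\setminus[1,\infty)$
there is an element $U(\alpha,\beta;z)\in\mathcal G$, holomorphic in
$(\alpha,\beta,z)$, such that $\Psi=U(\alpha,\beta;z)z^\alpha$ solves
\[
\Psi'\Psi^{-1}=\frac{\alpha}{z}+\frac{\beta}{1-z}.
\]
It satisfies $U(\alpha,\beta;0)=U(0,0;z)=1$ and
$\det\Ad U(\alpha,\beta;z)=(1-z)^{-\tr\ad\beta}$.
\end{lem}

\begin{proof}
Define $W(t,z)\in\mathcal G$ for $0\le t\le1$ by
\begin{equation}\label{W}
\partial_tW\,W^{-1}=\frac{z}{1-tz}\,t^{-\ad\alpha}\beta,\qquad W(0,z)=1.
\end{equation}
After the substitution $t=\sigma^2$ the right-hand side is continuous up to $\sigma=0$
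and holomorphic in the parameters. So $W$ exists, is unique, and is holomorphic in
$(\alpha,\beta,z)$. Put $U(z)=W(1,z)$. For $0<\lambda\le1$ the path
$t\mapsto\lambda^\alpha W(\lambda t,z)\lambda^{-\alpha}$ solves the problem that defines
$W(t,\lambda z)$. Hence $W(\lambda,z)=\lambda^{-\alpha}U(\lambda z)\lambda^\alpha$.
Differentiating at $\lambda=1$ gives
\[
\frac{z\beta}{1-z}=-\alpha+zU'U^{-1}+\Ad_U\alpha,
\]
which is the equation for $Uz^\alpha$. The special values follow from \eqref{W}, and
the determinant from Liouville's formula applied to \eqref{W}.
\end{proof}

\subsection{The configuration space}\label{eye}

The space $C_{2,0}$ consists of the pairs $(p_1,p_2)$ of distinct points of the upper
half-plane, modulo real translations and positive dilations. Its compactification
$\eye$ \cite{Ko} is a surface with corners. Its boundary charts, with
$\ell,\ell_1,\ell_2\geq0$ small, are
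\begin{itemize}
\item $(i,\,i+\ell e^{i\theta})$ along the iris;
\item $(i\ell,\,e^{i\theta})$ and $(e^{i\theta},\,i\ell)$, with $0<\theta<\pi$, along
the two lids;
\item $(i\ell_1,\,\pm1+i\ell_2)$ at the two corners, the sign $+$ giving the corner
$(0,1)$.
\end{itemize}
In each chart $p_2-\bar p_1$ is smooth and does not vanish. Thus
\begin{equation}\label{tau}
\tau=\frac{\Re(p_2-\bar p_1)}{|p_2-\bar p_1|}
\end{equation}
is a smooth function $\eye\to[-1,1]$, equal to $0$ on the iris and to $1$ at the corner
$(0,1)$.

\section{The Campbell--Hausdorff formula in terms of monodromy}

For small $x,y\in\g_\C$ put
\[
s=x+y,\qquad (a,b,c)=\frac{1}{2\pi i}(x,y,s),\qquad (P,Q,S)=(\ad a,\ad b,\ad c),
\]
so that $S=P+Q$. We assume $\|P\|,\|S\|<\ep$, where $\ep=1/5$. Consider the equation
\begin{equation}\label{ode}
\Psi'\Psi^{-1}=\frac cz+\frac a{1-z}.
\end{equation}
It has the form of Lemma \ref{local} in each of the variables $z$, $1-z$ and $1/z$.
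This gives three solutions on the half-plane $\Im z>0$:
\[
\Psi_0=U(c,a;z)\,z^c,\qquad \Psi_1=U(-a,-c;1-z)\,(1-z)^{-a},\qquad
\Psi_\infty=U(-b,a;1/z)\,z^b.
\]
The elements $g=\Psi_0^{-1}\Psi_1$ and $h=\Psi_0^{-1}\Psi_\infty$ are independent of
$z$, holomorphic in $(x,y)$, and equal to $1$ at the origin. Set
\[
\phi(x,y)=(X,Y)=(\Ad_gx,\ \Ad_hy).
\]
This map is tangent to the identity at $0$, so it is invertible near $0$.

\begin{prop}\label{monodromy}
We have $Z(X,Y)=x+y$ and $\det\Ad_h=e^{-\frac12\tr\ad x}$.
\end{prop}

\begin{proof}
Let $\Psi^{\rm I},\Psi^{\rm II},\Psi^{\rm III}$ be the continuations of $\Psi_0$ to the
lower half-plane across $(0,1)$, $(1,\infty)$ and $(-\infty,0)$ respectively. Each
factor $U$ above is single-valued near its own singular point.

Near $0$, the value of $\log z$ is larger by $2\pi i$ for III than for I. Near $1$,
where $\Psi_0=\Psi_1g^{-1}$, the value of $\log(1-z)$ is smaller by $2\pi i$ for II than
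for I. Near $\infty$, where $\Psi_0=\Psi_\infty h^{-1}$, the value of $\log z$ is larger
by $2\pi i$ for III than for II. Therefore
\[
\Psi^{\rm III}=\Psi^{\rm I}e^{x+y},\qquad
\Psi^{\rm II}=\Psi^{\rm I}\,ge^xg^{-1},\qquad
\Psi^{\rm III}=\Psi^{\rm II}\,he^yh^{-1},
\]
and so $e^Xe^Y=e^{x+y}$.

For $\Im z>0$ we have $\log(1-z)=\log z+\log(1-1/z)-i\pi$. Lemma \ref{local} then gives
\[
\det\Ad_h=\frac{(1-1/z)^{-\tr P}z^{\tr Q}}{(1-z)^{-\tr P}z^{\tr S}}
=e^{-i\pi\tr P}.\qedhere
\]
\end{proof}

\section{Deformation of the Campbell--Hausdorff formula}

\subsection{Computing the derivative}

Put $g_t(x,y)=g(tx,ty)$, $h_t(x,y)=h(tx,ty)$ and
\[
\phi_t(x,y)=t^{-1}\phi(tx,ty)=(\Ad_{g_t}x,\ \Ad_{h_t}y).
\]
Both $\phi_t$ and $\phi_t^{-1}=t^{-1}\phi^{-1}(t\,\cdot)$ are holomorphic in $(t,x,y)$
for $|t|<2$ and $(x,y)$ in a fixed neighbourhood of $0$. Proposition \ref{monodromy}
becomes
\begin{equation}\label{Zphi}
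Z_t\circ\phi_t=x+y.
\end{equation}
With a dot denoting $\partial_t$, define
\[
A_t=(\dot g_tg_t^{-1})\circ\phi_t^{-1},\qquad B_t=(\dot h_th_t^{-1})\circ\phi_t^{-1}.
\]
Differentiating the definition of $\phi_t$ gives
\begin{equation}\label{flow}
\dot\phi_t=-V(A_t,B_t)\circ\phi_t .
\end{equation}
For real $t,x,y$ we set $F_t=\Re A_t$ and $G_t=\Re B_t$, the real part being taken in
$\g_\C=\g\oplus i\g$. These functions are real analytic and vanish at $x=y=0$.

\begin{theo}\label{thZ}
For $-1\le t\le1$ we have $\dot Z_t=V(F_t,G_t)Z_t$.
\end{theo}

\begin{proof}
Differentiating \eqref{Zphi} and using \eqref{flow} gives $\dot Z_t=V(A_t,B_t)Z_t$. For
real $t,x,y$ the function $Z_t$ and its derivatives are real, so we may take real parts.
\end{proof}

\subsection{Comments}\label{lie}

The right-hand side of \eqref{W} is a Lie series in $\alpha,\beta$ with integrable
coefficients. The Magnus expansion \cite{Ma} expresses the logarithm of the solution of
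$\dot WW^{-1}=M(t)$, $W(0)=1$, through iterated integrals of brackets of values of $M$.
Hence, for fixed $z$, the Taylor series of $\log U$ is a Lie series independent of $\g$.
By the Campbell--Hausdorff formula the same holds for $\log g$ and $\log h$.

This property is preserved by substitution, by inversion of $\phi_t$, by logarithmic
differentiation and by taking real parts of coefficients. So $F_t$ and $G_t$ are given
by Lie series independent of $\g$. These converge near $0$, since they are the Taylor
series of analytic functions.

\section{Deformation of the density function}

\subsection{The Jacobian as an infinite product}\label{product}

The next proposition is the heart of the proof.

\begin{prop}\label{key}
Regard $X$ as a function of $x$ and $s=x+y$. Its derivative in $x$ at fixed $s$
satisfies
\[
\det\partial_xX=\det\Ad_g\cdot\prod_{k\ge1}
\frac{\det(1-Q/k)}{\det(1-S/k)\,\det(1+P/k)}.
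\]
\end{prop}

\begin{proof}
Let $\delta$ denote a variation of $a$ with $c$ fixed. Define
$\eta(z)\in\operatorname{End}\g_\C$ by $\delta\Psi_0\,\Psi_0^{-1}=\eta(z)\,\delta a$.
The factor $z^c$ does not vary, so $\eta(z)=\sum_{k\geq1}\eta_kz^k$ is holomorphic for
$|z|<1$ and vanishes at $0$.

\smallskip
\emph{The derivative as a limit.} Let $0<z<1$ and $w=1-z$. From $\Psi_0=\Psi_1g^{-1}$
we get, as $w\to0$,
\begin{equation}\label{near1}
\Ad\Psi_0(z)^{-1}=\Ad_g\,w^P\,(1+O(w)),
\end{equation}
locally uniformly in $(a,c)$. Since $w^Pa=a$ and $\|w^{\pm P}\|\le w^{-\ep}$, the
holomorphic functions $\Ad\Psi_0(z)^{-1}a$ of $(a,c)$ converge locally uniformly to
$\Ad_ga=X/2\pi i$. Their derivatives therefore converge too. As
$\delta(\Ad\Psi_0^{-1}a)=\Ad\Psi_0^{-1}(\delta a+[a,\eta\,\delta a])$, we obtain
\begin{equation}\label{limit}
\partial_xX=\lim_{z\to1}\ \Ad\Psi_0(z)^{-1}\,(1+P\eta(z)).
\end{equation}

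\smallskip
\emph{The recurrence.} Varying \eqref{ode} gives
\[
\eta'-\frac Sz\,\eta=\frac{1+P\eta}{1-z}.
\]
Write $\sum_{k\geq0}u_kz^k$ for the common value of the two sides. The left side shows
that $u_{k-1}=(k-S)\eta_k$. The right side shows that $u_0=1$ and
$u_k-u_{k-1}=P\eta_k$. Hence
\begin{equation}\label{rec}
u_k=\bigl(1+P(k-S)^{-1}\bigr)u_{k-1}=(1-Q/k)(1-S/k)^{-1}u_{k-1}.
\end{equation}

\smallskip
\emph{Comparison with the binomial series.} Write $w^{-1-P}=\sum_{k\geq0}v_kz^k$, so
that $v_0=1$ and $v_k=(1+P/k)v_{k-1}$. By these recurrences, each of $u_k$, $v_k$ and
$v_k^{-1}$ has norm at most $\prod_{m=1}^k(1-\ep/m)^{-1}=O(k^\ep)$. It follows that
\[
v_k^{-1}u_k-v_{k-1}^{-1}u_{k-1}
=v_k^{-1}P\bigl((k-S)^{-1}-k^{-1}\bigr)u_{k-1}=O(k^{2\ep-2}).
\]
So $v_k^{-1}u_k$ has a limit $C$, and $u_k=v_kC+O(k^{3\ep-1})$. Since
$\sum_{k\geq1}k^{3\ep-1}z^k=O(w^{-3\ep})$, we find
\[
1+P\eta(z)=w\sum_{k\geq0}u_kz^k=w^{-P}C+O(w^{1-3\ep}).
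\]
By \eqref{near1}, the expression under the limit in \eqref{limit} is
$\Ad_gC+O(w^{1-4\ep})$. Thus $\partial_xX=\Ad_gC$. Finally
$\det C=\lim\det u_k/\det v_k$, which by \eqref{rec} is the stated product.
\end{proof}

For example, suppose that $\g$ is the non-abelian Lie algebra of dimension two, and that
$\alpha$ and $\gamma$ are the traces of $P$ and $S$. The product is then
$\Gamma(1+\alpha)\Gamma(1-\gamma)/\Gamma(1+\alpha-\gamma)$, and the proposition amounts
to the evaluation of Euler's beta integral.

We now introduce the $\Ad$-invariant holomorphic function
\[
r(x)=\sum_{k\ge1}\tr\Bigl(\log\Bigl(1+\frac{\ad x}{2\pi ik}\Bigr)
-\frac{\ad x}{2\pi ik}\Bigr).
\]
Euler's product $\sinh(u/2)/(u/2)=\prod_{k\geq1}(1+u^2/4\pi^2k^2)$ gives
\begin{equation}\label{euler}
r(x)+r(-x)=\log q(x).
\end{equation}
For real $x$ we have $\overline{r(x)}=r(-x)$, and so $\Re r(x)=\frac12\log q(x)$.

\begin{prop}\label{jac}
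The Jacobian of $\phi$ is
\[
\det d\phi=\det\Ad_g\cdot\det\Ad_h\cdot\exp\bigl(r(x+y)-r(x)-r(y)\bigr).
\]
\end{prop}

\begin{proof}
By Proposition \ref{monodromy}, $\phi$ factors as
\[
(x,y)\longmapsto(x,s)\longmapsto(X,s)\longmapsto\bigl(X,\log(e^{-X}e^s)\bigr)=(X,Y).
\]
The first map has Jacobian $1$. By Proposition \ref{key} and the relation $S=P+Q$, the
second has Jacobian
\[
\det\Ad_g\cdot\exp\bigl(r(-y)-r(-s)-r(x)\bigr).
\]
For the third, $e^{-Y}de^Y=e^{-s}de^s$ when $X$ is fixed, so its Jacobian is
$j(s)/j(Y)=j(s)/j(y)$. By Proposition \ref{monodromy} and \eqref{euler}, this equals
\[
e^{-\frac12\tr\ad x}\,\frac{q(s)}{q(y)}
=\det\Ad_h\cdot\exp\bigl(r(s)+r(-s)-r(y)-r(-y)\bigr).
\]
Multiplying the three Jacobians gives the result.
\end{proof}

\subsection{The equation for the density function}

\begin{theo}\label{thD}
For $-1\le t\le1$ we have $\dot D_t=T(F_t,G_t)\,D_t+V(F_t,G_t)D_t$.
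\end{theo}

\begin{proof}
Put $r_t(x)=r(tx)$. Proposition \ref{jac} at the point $(tx,ty)$ reads
\begin{equation}\label{jact}
\log\det d\phi_t-\log\det\Ad_{g_t}-\log\det\Ad_{h_t}=r_t(x+y)-r_t(x)-r_t(y).
\end{equation}
We differentiate this identity in $t$. The divergence of $V(A_t,B_t)$ is
$T(A_t,B_t)-\tr\ad A_t-\tr\ad B_t$. By \eqref{flow} and Liouville's formula,
\begin{gather*}
\partial_t\log\det d\phi_t=\bigl(-T(A_t,B_t)+\tr\ad A_t+\tr\ad B_t\bigr)\circ\phi_t,\\
\partial_t\log\det\Ad_{g_t}=(\tr\ad A_t)\circ\phi_t,\qquad
\partial_t\log\det\Ad_{h_t}=(\tr\ad B_t)\circ\phi_t.
\end{gather*}
So the left side of \eqref{jact} has derivative $-T(A_t,B_t)\circ\phi_t$. By
\eqref{Zphi} and the invariance of $\dot r_t$, the right side has derivative
$\bigl(\dot r_t(Z_t)-\dot r_t(x)-\dot r_t(y)\bigr)\circ\phi_t$. Compose with
$\phi_t^{-1}$, restrict to real $t,x,y$, and take real parts. With
$\rho_t(x)=\frac12\log q(tx)=\Re r_t(x)$, this gives
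\begin{equation}\label{trace}
T(F_t,G_t)=\dot\rho_t(x)+\dot\rho_t(y)-\dot\rho_t(Z_t).
\end{equation}

Now apply $\partial_t-V(F_t,G_t)$ to $\log D_t=\rho_t(x)+\rho_t(y)-\rho_t(Z_t)$. The
vector field annihilates $\rho_t(x)$ and $\rho_t(y)$ by invariance, and the whole
operator annihilates $Z_t$ by Theorem \ref{thZ}. What remains is the right side of
\eqref{trace}. Hence $\bigl(\partial_t-V(F_t,G_t)\bigr)\log D_t=T(F_t,G_t)$, as claimed.
\end{proof}

\subsection{Conclusion and proof of the main theorem}

With the function $\tau:\eye\to[-1,1]$ of \eqref{tau}, set
\[
Z_\xi=Z_{\tau(\xi)},\qquad D_\xi=D_{\tau(\xi)},\qquad
\Omega_F=F_{\tau(\xi)}\,d\tau,\qquad \Omega_G=G_{\tau(\xi)}\,d\tau .
\]
These are smooth in $\xi$ and analytic on a fixed neighbourhood of $(x,y)=0$. The two
equations of the main theorem are the pull-backs by $\tau$ of Theorems \ref{thZ} and
\ref{thD}. On the iris $\tau=0$, so $(Z_\xi,D_\xi)=(x+y,1)$. At the corner $(0,1)$ we
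have $\tau=1$, so $(Z_\xi,D_\xi)=(Z,D)$. The assertion on Lie series follows from
\S\ref{lie}. This proves the theorem.\qed

\medskip
\noindent{\bf Remark:} The pair $(F,G)=(F_1,G_1)$ solves the original equations. Apply
the differential of $\exp$ to Theorem \ref{thZ} at $t=1$, using
$e^{tZ_t}=e^{tx}e^{ty}$. This gives
\[
e^x(x+y)e^y-Ze^Z=[e^x,F]\,e^y+e^x\,[e^y,G].
\]
Multiplying by $e^{-x}$ on the left and by $e^{-y}$ on the right yields \eqref{KV1}.
Equation \eqref{KV2} is \eqref{trace} at $t=1$, because
\[
\dot\rho_1(x)=\frac12\tr\Bigl(\frac{\ad x}{e^{\ad x}-1}+\frac{\ad x}{2}-1\Bigr)
\qquad\text{and}\qquad \tr\ad Z=\tr\ad x+\tr\ad y .
\]

\end{document}
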